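\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\Pe}{\Phi^\varepsilon}
\newcommand{\pe}{\psi^\varepsilon}
\newcommand{\dpe}{\dot\psi^\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\hf}{{\frac12}}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Quasi-neutral limit without layer expansions]
{Quasi-neutral limit of the Nernst-Planck-Navier-Stokes system without layer expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Zhang and Y. Zhang showed that, for electroneutral Dirichlet conditions and well-prepared data, the ionic concentrations in the Nernst-Planck-Navier-Stokes system approach their quasi-neutral limit at rate $\ve$ in $L^\infty_T(L^2)$ and, in a flat channel, at rate $\ve^{1/2}$ in $L^\infty_T(H^2)$. We give short proofs of both theorems by estimating the difference of the two solutions directly. No approximate solution is constructed. The $H^2$ estimate is obtained under weaker assumptions on the data, and also in every smooth bounded domain of dimension two or three.
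\end{abstract}

\maketitle

\noindent{\bf Keywords:} Nernst-Planck-Navier-Stokes system; quasi-neutral limit; energy estimates.

\smallskip
\noindent{\sl AMS Subject Classification:} 35B25; 35Q35; 35Q92.

\section{Introduction}

The Nernst-Planck-Navier-Stokes (NPNS) system models ions that diffuse in a viscous fluid and drift in the electric field which they create. Let $d=2$ or $3$, and let $\Omega$ be a smooth bounded domain of $\mathbb R^d$ or the channel $\mathbb T^{d-1}\times(0,1)$. For two species the system reads
\begin{equation}\label{NPNS}
\left\{\begin{array}{l}
\p_t c_i^\ve+\ue\cdot\na c_i^\ve=D_i\dive(\na c_i^\ve+z_ic_i^\ve\na\Pe),\qquad i=1,2,\\
-\ve^2\Delta\Pe=\rho^\ve=z_1c_1^\ve+z_2c_2^\ve,\\
\p_t\ue+\ue\cdot\na\ue-\nu\Delta\ue+\na p^\ve=-\rho^\ve\na\Pe,\qquad \dive\ue=0.
\end{array}\right.
\end{equation}
The unknowns are the concentrations $c_i^\ve$, the potential $\Pe$, the velocity $\ue$ and the pressure $p^\ve$. The valences $z_1>0>z_2$, the diffusivities $D_1,D_2>0$ and the viscosity $\nu>0$ are fixed, and $\ve>0$ is the scaled Debye length. We impose the electroneutral boundary conditions
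\begin{equation}\label{BC}
c_i^\ve=\gamma_i(x)>0,\quad \Pe=W(x),\quad \ue=0\quad\hbox{on }\p\Omega,\qquad z_1\gamma_1+z_2\gamma_2=0,
\end{equation}
with $W$ smooth. We write $\Phi_W$ for the harmonic extension of $W$, and $\pe=\Pe-\Phi_W$.

For fixed $\ve$, strong solutions were studied by Constantin and Ignatova \cite{CI} and by Constantin, Ignatova and Lee \cite{CIL1,CIL2}. For the limit $\ve\to0$ without fluid we refer to \cite{JP,P,WXM}. With fluid, the limit was justified on the torus by Li \cite{L}, and the initial layer was analyzed by Wang and Jiang \cite{WJ}. The boundary value problem \eqref{NPNS}--\eqref{BC} was treated by P. Zhang and Y. Zhang \cite{ZZ}. Our purpose is to give simpler proofs of their two main theorems.

The formal limit of \eqref{NPNS} is
\begin{equation}\label{limit}
\left\{\begin{array}{l}
\p_t c_i+u\cdot\na c_i=D_i\dive(\na c_i+z_ic_i\na\Phi),\qquad z_1c_1+z_2c_2=0,\\
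\p_tu+u\cdot\na u-\nu\Delta u+\na p=0,\qquad\dive u=0,
\end{array}\right.
\end{equation}
again with the boundary conditions \eqref{BC}. Put $\psi=\Phi-\Phi_W$, $n=z_1c_1=|z_2|c_2$ and
\[
m_i=|z_i|D_i,\qquad D=\frac{m_2D_1+m_1D_2}{m_1+m_2},\qquad \kappa=\frac{D_2-D_1}{m_1+m_2}.
\]
Taking linear combinations, we see that the first line of \eqref{limit} is equivalent to
\begin{equation}\label{n}
\p_tn+u\cdot\na n=D\Delta n,\qquad \dive(n\na\Phi)=\kappa\Delta n.
\end{equation}

Let $\mathbb P$ be the Leray projector and $A=-\mathbb P\Delta$ the Stokes operator, with domain $D(A)=H^2\cap H^1_{0,\sigma}$. Throughout, the initial concentrations take the boundary values $\gamma_i$, and for some fixed $0<\lambda\le\Lambda$,
\begin{equation}\label{data}
\begin{gathered}
c_i^\ve(0),\,c_i(0)\in H^2,\qquad \ue(0),\,u_0\in D(A),\qquad \lambda\le c_i^\ve(0),\,c_i(0)\le\Lambda,\\
\rho^\ve(0)=0,\qquad z_1c_1(0)+z_2c_2(0)=0.
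\end{gathered}
\end{equation}

The first result is \cite[Theorem 1.1]{ZZ}.

\begin{thm}\label{thm1}
Assume \eqref{data} and
\begin{equation}\label{H1}
\|c_i^\ve(0)-c_i(0)\|_{L^2}+\|\ue(0)-u_0\|_{L^2}\le C\ve .
\end{equation}
If $d=3$, assume also $\|\na\ue(0)\|_{L^2}\le C$. Then there are $T,M>0$, independent of $\ve$, such that \eqref{NPNS} and \eqref{limit} have unique strong solutions on $[0,T]$, and
\begin{gather*}
\|c_i^\ve-c_i\|_{L^\infty_T(L^2)}+\|\ue-u\|_{L^\infty_T(L^2)}+\ve\|\na\pe\|_{L^\infty_T(L^2)}\le M\ve,\\
\|\na(c_i^\ve-c_i,\ \ue-u,\ \pe-\psi)\|_{L^2_T(L^2)}+\ve^{-1}\|\rho^\ve\|_{L^2_T(L^2)}\le M\ve.
\end{gather*}
\end{thm}

The second and main result contains \cite[Theorem 1.2]{ZZ}.

\begin{thm}\label{thm2}
Assume \eqref{data}, $c_i(0)\in H^3$, $\psi(0)=0$ and
\begin{equation}\label{H2}
\begin{split}
\|c_i^\ve(0)-c_i(0)\|_{H^1}+\|\ue(0)-u_0\|_{L^2}&\le C\ve,\\
\|c_i^\ve(0)-c_i(0)\|_{H^2}+\|\ue(0)-u_0\|_{H^1}&\le C\ve^\hf.
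\end{split}
\end{equation}
Then there are $\ve_0,T,M>0$ such that, for all $\ve\le\ve_0$,
\[
\|c_i^\ve-c_i\|_{L^\infty_T(H^2)}+\|\rho^\ve\|_{L^\infty_T(H^2)}\le M\ve^\hf .
\]
\end{thm}

In both theorems the constants depend only on $C,\Omega,\nu,\lambda,\Lambda,W,z_i,D_i$ and the limit data $c_i(0),u_0$.

\begin{rmk}
In \cite{ZZ} all the data lie in $H^5$. For the $H^2$ estimate, $\Omega$ is the channel, $\psi(0)=0$, and the initial differences of both concentrations and velocity are $O(\ve^3)$ in $L^2$, $O(\ve^{3/2})$ in $H^1$ and $O(\ve^{1/2})$ in $H^2$. These hypotheses imply ours. Apart from the boundary conditions themselves, we impose no compatibility condition at $t=0$.
\end{rmk}

\begin{rmk}
The proof in \cite{ZZ} begins with a relative entropy estimate. It then builds a second order expansion with boundary, initial and mixed layers, and estimates two different remainders. This also yields the shape of the layers, which we do not study.

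For the convergence rate the expansion can be dispensed with. At a fixed time the charge solves an equation $-\Delta\rho^\ve+\ve^{-2}\omega\rho^\ve=f$, with $\omega$ bounded below. When we test it with $-\Delta\rho^\ve$, the boundary layer appears only through the integral of $f$ against the normal derivative of $\rho^\ve$ on $\p\Omega$, and the trace inequality gives the factor $\ve^{1/2}$ at once. It remains to bound the time derivative of the error in $L^2$, which is done by an energy estimate.
\end{rmk}

\begin{rmk}
Several ingredients come from earlier work. The cancellation in the quadratic energy for two species, and its combination with the electric energy, are taken from \cite[Sections 3 and 4]{CIL1}; here they are applied to the error. The maximum principle is due to \cite{CIL2} for $z_1=-z_2$ and to \cite[Lemma 2.1]{ZZ} in general. We reprove it by Stampacchia's truncation, a standard tool for drift-diffusion equations. Energy estimates for the time derivative of the error appear in \cite{WXM,L,ZZ}, and we follow \cite{ZZ} in recovering two space derivatives from one time derivative. The splitting in Lemma \ref{split} is the usual device of real interpolation theory.
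\end{rmk}

The paper is organized as follows.

Section \ref{S2} contains the local theory and the maximum principle.

In Section \ref{S3} we prove Theorem \ref{thm1}.

Section \ref{S4} contains the two lemmas that replace the layers.

In Section \ref{S5} we prove Theorem \ref{thm2}.

\section{Preliminaries and technical lemmas}\label{S2}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and a dot for $\p_t$. The letters $M$ and $\theta$ denote large and small positive constants with the dependence described above, and $a\lesssim b$ means $a\le Mb$. We use freely Poincar\'e's inequality, elliptic regularity for the Dirichlet Laplacian and for $A$, and the following Sobolev and trace inequalities, valid for $d\le3$:
\begin{equation}\label{sob}
\begin{gathered}
\|f\|_{L^6}+\|f\|_{L^4(\p\Omega)}\lesssim\|f\|_{H^1},\qquad
\|f\|_{L^3}+\|f\|_{L^2(\p\Omega)}\lesssim\|f\|^\hf\|f\|_{H^1}^\hf,\\
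\|f\|_{L^\infty}\lesssim\|f\|^{\frac14}\|f\|_{H^2}^{\frac34}.
\end{gathered}
\end{equation}
In particular, $\|fg\|\lesssim\|f\|_{H^1}\|g\|_{H^1}$ and $\|fg\|_{H^1}\lesssim\|f\|_{H^2}\|g\|_{H^1}$.

From now on we set $n_i=|z_i|c_i^\ve$ and write $\rho$ for $\rho^\ve$. Thus
\begin{equation}\label{ni}
\dot n_i+\ue\cdot\na n_i-D_i\Delta n_i=z_iD_i\dive(n_i\na\Pe),\qquad -\ve^2\Delta\Pe=\rho=n_1-n_2.
\end{equation}
Note that $z_1D_1=m_1$ and $z_2D_2=-m_2$. By \eqref{data}, the initial and boundary values of $n_1$, $n_2$ and $n$ lie in $[a,b]$, where $a=z_1\lambda$ and $b=z_1\Lambda$.

The first lemma is the standard local theory of semilinear parabolic systems (compare \cite[Section 2]{CIL1}). It involves no uniformity in $\ve$, and its proof is recalled in Appendix \ref{app}.

\begin{lem}\label{local}
For each $\ve>0$, problem \eqref{NPNS}--\eqref{BC} with data \eqref{data} has a unique strong solution on a maximal interval $[0,T_\ve)$. For $t<T_\ve$,
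\[
n_i,\ue\in C([0,t];H^2),\quad \dot n_i,\dot u^\ve\in C([0,t];L^2)\cap L^2_t(H^1_0),\quad \ddot n_i\in L^2_t(H^{-1}).
\]
If $T_\ve<\infty$, then $\|(n_1,n_2,\ue)\|_{H^1}$ is unbounded on $[0,T_\ve)$. The pair $(n,u)$ exists, is unique and has the same regularity on some interval $[0,T_0]$.
\end{lem}

This regularity justifies all the energy identities below.

\begin{lem}\label{max}
On $[0,T_\ve)$ we have $a\le n_i\le b$. If $T_\ve<\infty$, then $\|\na\ue\|$ is unbounded on $[0,T_\ve)$.
\end{lem}

\begin{proof}
The field $\na\Pe$ is bounded on compact time intervals. Testing \eqref{ni} with $\min(n_i,0)$ and using Gronwall's inequality, we therefore get $n_i\ge0$. Let
\[
g(s)=(s-b)_+-(a-s)_+,\qquad \tilde g(s)=\int_a^s rg'(r)\,dr .
\]
Both functions vanish on $[a,b]$, and $\tilde g$ is nondecreasing on $[0,\infty)$. Two integrations by parts give $\io g(n_i)\dive(n_i\na\Pe)=\io\tilde g(n_i)\Delta\Pe$. We test \eqref{ni} with $g(n_i)/m_i$ and add:
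\[
\hf\frac d{dt}\sum_i\frac{\|g(n_i)\|^2}{m_i}+\sum_i\frac{\|\na g(n_i)\|^2}{|z_i|}
=-\frac1{\ve^2}\io(n_1-n_2)\bigl(\tilde g(n_1)-\tilde g(n_2)\bigr)\le0 .
\]
Hence $g(n_i)=0$, which is the first assertion.

Suppose that $T_\ve<\infty$ and that $\|\na\ue\|$ is bounded. Since $\rho$ is bounded, so is $\|\Pe\|_{H^2}$, and \eqref{ni} gives $\|\dot n_i-D_i\Delta n_i\|\le C_\ve(1+\|\na n_i\|_{L^3})$. Let $w=n_i-n_i(0)$. Testing with $-\Delta w$ and using \eqref{sob}, we get $\frac d{dt}\|\na w\|^2\le C_\ve(1+\|\na w\|^2)$. Thus $\|n_i\|_{H^1}$ is bounded, contrary to Lemma \ref{local}.
\end{proof}

\begin{lem}\label{lim}
On $[0,T_0]$ we have $a\le n\le b$, $\Phi\in L^\infty_{T_0}(H^2)$ and $\dot\psi\in L^2_{T_0}(H^1_0)$.
\end{lem}

\begin{proof}
The bounds on $n$ follow by testing its equation with $g(n)$. By the Lax-Milgram lemma, the second equation of \eqref{n} then determines $\psi\in L^\infty_{T_0}(H_0^1)$. In the identity
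\[
\Delta\psi=n^{-1}(\kappa\Delta n-\na n\cdot\na\Phi)
\]
the right side is bounded in $L^{3/2}$. So $\na\Phi$ is bounded in $W^{1,3/2}\subset L^3$, and the right side is in fact bounded in $L^2$. This gives the $H^2$ bound. Finally, we subtract the elliptic equations in \eqref{n} at times $t$ and $s$, and test with $\psi(t)-\psi(s)$. The result is $\|\na(\psi(t)-\psi(s))\|\lesssim\|\na(n(t)-n(s))\|$, and $\dot n\in L^2_{T_0}(H^1_0)$.
\end{proof}

\section{The convergence in $L^\infty_T(L^2)$}\label{S3}

The errors
\[
e_i=n_i-n,\qquad e=(e_1,e_2),\qquad \phi=\Pe-\Phi=\pe-\psi,\qquad v=\ue-u
\]
vanish on $\p\Omega$, and $\rho=e_1-e_2$. They satisfy
\begin{gather}
\dot e_i+\ue\cdot\na e_i+v\cdot\na n-D_i\Delta e_i=z_iD_i\dive(n_i\na\Pe-n\na\Phi),\label{E}\\
\dot v+\nu Av=-\mathbb P(\ue\cdot\na v+v\cdot\na u+\rho\na\Pe).\label{V}
\end{gather}
The flux in \eqref{E} can be written in two ways:
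\begin{equation}\label{flux}
n_i\na\Pe-n\na\Phi=e_i\na\Pe+n\na\phi=n_i\na\phi+e_i\na\Phi.
\end{equation}
Using the second form and subtracting the two equations \eqref{E}, we find
\begin{equation}\label{R}
\begin{gathered}
\dot\rho=\dive(\sigma\na\phi+J),\qquad \sigma=m_1n_1+m_2n_2\ge(m_1+m_2)a,\\
J=D_1\na e_1-D_2\na e_2+(m_1e_1+m_2e_2)\na\Phi-\rho u-\rho v.
\end{gathered}
\end{equation}
Since $|\rho|\le b$, while $u$ and $\Phi$ are bounded in $H^2$,
\begin{equation}\label{J}
\|J\|\lesssim\|\na e\|+\|v\|,\qquad \|\rho\na\Pe\|\lesssim\|\na\phi\|+\|\na e\|.
\end{equation}
We measure the dissipation by
\[
\Theta=\|\na e\|^2+\|\na v\|^2+\|\na\phi\|^2+\ve^{-2}\|\rho\|^2 .
\]

\begin{prop}\label{L2}
Assume \eqref{data} and \eqref{H1}. For $t\le T_0$ with $t<T_\ve$,
\begin{equation}\label{L2est}
\|e(t)\|^2+\|v(t)\|^2+\ve^2\|\na\phi(t)\|^2+\int_0^t\Theta\,dt'\lesssim\ve^2 .
\end{equation}
\end{prop}

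\begin{proof}
{\bf Step 1.} The concentrations. We test \eqref{E} with $e_i/m_i$, use the first form in \eqref{flux}, and add. The right sides contribute
\[
\hf\io(e_1^2-e_2^2)\Delta\Pe+\io\rho\dive(n\na\phi)
=-\frac1{\ve^2}\io\Bigl(\frac{e_1+e_2}2+n\Bigr)\rho^2+\io\rho(\na n\cdot\na\phi-n\Delta\psi).
\]
The weight of $\rho^2$ equals $(n_1+n_2)/2\ge a$. Moreover $\na n$ is bounded in $L^6$, and $\Delta\psi$ in $L^2$. Therefore
\begin{equation}\label{a1}
\hf\frac d{dt}\sum_i\frac{\|e_i\|^2}{m_i}+\theta\bigl(\|\na e\|^2+\ve^{-2}\|\rho\|^2\bigr)
\lesssim\|\rho\|_{L^3}\|\na\phi\|+\|\rho\|+\|v\|\|\na e\|.
\end{equation}

\noindent{\bf Step 2.} The potential and the velocity. We test \eqref{R} with $\phi$. As $\dot\rho=-\ve^2\Delta(\dot\phi+\dot\psi)$,
\[
\frac{\ve^2}2\frac d{dt}\|\na\phi\|^2+\io\sigma|\na\phi|^2=-\io(J+\ve^2\na\dot\psi)\cdot\na\phi .
\]
By \eqref{J} and Young's inequality,
\begin{equation}\label{a2}
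\frac{\ve^2}2\frac d{dt}\|\na\phi\|^2+\theta\|\na\phi\|^2\lesssim\|\na e\|^2+\|v\|^2+\ve^2\|\na\phi\|^2+\ve^2\|\na\dot\psi\|^2 .
\end{equation}
Testing \eqref{V} with $v$, and using \eqref{J} and $\|v\cdot\na u\|\lesssim\|\na v\|$, we get
\begin{equation}\label{a3}
\hf\frac d{dt}\|v\|^2+\nu\|\na v\|^2\lesssim\|v\|\Theta^\hf .
\end{equation}

\noindent{\bf Step 3.} Conclusion. We add \eqref{a1}, \eqref{a3} and $\delta$ times \eqref{a2}. Here $\delta>0$ is fixed so small that the term $\|\na e\|^2$ from \eqref{a2} is absorbed by half of the dissipation in \eqref{a1}. Let
\[
H=\hf\Bigl(\sum_i\frac{\|e_i\|^2}{m_i}+\|v\|^2+\delta\ve^2\|\na\phi\|^2\Bigr).
\]
By \eqref{sob}, the right sides of \eqref{a1} and \eqref{a3} are $\lesssim H^{1/4}\Theta^{3/4}+(\ve+H^{1/2})\Theta^{1/2}$. Young's inequality gives
\[
\dot H+\theta\Theta\lesssim H+\ve^2\bigl(1+\|\na\dot\psi\|^2\bigr).
\]
Since $\phi(0)=-\psi(0)$, we have $H(0)\lesssim\ve^2$. Gronwall's inequality and Lemma \ref{lim} yield \eqref{L2est}.
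\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
All the stated estimates follow from \eqref{L2est}, once $T_\ve$ is bounded below. Let $y=\|\na\ue\|^2$ and $f=\rho\na\Pe$. We have $\|f\|\lesssim\|\na\Pe\|\lesssim1+\ve^{-2}\|\rho\|$, so $\int_0^t\|f\|^2\lesssim1$ by \eqref{L2est}. We test the Navier-Stokes equations with $A\ue$. Since $\|\ue\cdot\na\ue\|\lesssim y^{3/4}\|A\ue\|^{1/2}$, this gives $\dot y\lesssim y^3+\|f\|^2$.

If $y(0)\lesssim1$, then $y(t)\le M+M\int_0^ty^3$. Hence $y\le2M$ as long as $t<T_\ve$ and $t\le T:=\min\{T_0,(2M)^{-3}\}$. By Lemma \ref{max},
\begin{equation}\label{uV}
T_\ve>T\qquad\hbox{and}\qquad\|\na\ue\|_{L^\infty_T(L^2)}\lesssim1 .
\end{equation}

If $d=2$ and no bound on $y(0)$ is assumed, Ladyzhenskaya's inequality gives instead $\dot y\lesssim(\|\ue\|^2y)y+\|f\|^2$. The factor $\|\ue\|^2y$ is integrable by \eqref{L2est}. So $y$ is bounded for each $\ve$, and $T_\ve>T_0$.
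\end{proof}

\section{Analysis of the boundary terms}\label{S4}

In the rest of the paper $\ve\le1$. For a function or vector field $w\in H^1$, set
\[
\|w\|_\ve=\|\na w\|+\ve^{-1}\|w\| .
\]
By \eqref{sob},
\begin{equation}\label{gain}
\|w\|_{L^3}+\|w\|_{L^2(\p\Omega)}\lesssim\ve^\hf\|w\|_\ve .
\end{equation}
The next lemma takes the place of the boundary layer.

\begin{lem}\label{trace}
For $f,g\in H^1$ and $w\in H^2\cap H^1_0$,
\[
\Bigl|\io fg\,\Delta w\Bigr|\lesssim\ve^\hf\|f\|_{H^1}\|g\|_{H^1}\|\na w\|_\ve .
\]
\end{lem}

\begin{proof}
By Green's formula, the left side is at most
\[
\|\na(fg)\|_{L^{3/2}}\|\na w\|_{L^3}+\|f\|_{L^4(\p\Omega)}\|g\|_{L^4(\p\Omega)}\|\na w\|_{L^2(\p\Omega)} .
\]
We have $\|\na(fg)\|_{L^{3/2}}\le\|\na f\|\|g\|_{L^6}+\|f\|_{L^6}\|\na g\|$. Now apply \eqref{sob} to $f$ and $g$, and \eqref{gain} to $\na w$.
\end{proof}

The function $\dot n(0)$ need not vanish on $\p\Omega$, so $\dot n$ need not belong to $L^\infty_T(H^1)\cap L^2_T(H^2)$. The following substitute is enough.

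\begin{lem}\label{split}
If $n(0)\in H^3$, then $\dot n=h_1+h_2$ with $h_1\in C([0,T];H_0^1)$, $h_2\in C([0,T];L^2)$ and
\[
\ve\|\na h_1\|_{L^\infty_T(L^2)}+\ve\|\Delta h_1\|_{L^2_T(L^2)}+\|h_2\|_{L^\infty_T(L^2)}+\|\na h_2\|_{L^2_T(L^2)}\lesssim\ve^\hf .
\]
\end{lem}

\begin{proof}
The function $f=\dot n(0)=D\Delta n(0)-u_0\cdot\na n(0)$ belongs to $H^1$. Let $w\in H^2\cap H_0^1$ solve $w-\ve^2\Delta w=f$. Testing with $-\Delta w$ and using Lemma \ref{trace} with $g=1$, we get $\ve^2\|\na w\|_\ve^2\lesssim\ve^{1/2}\|\na w\|_\ve$. Hence
\[
\ve\|\na w\|+\|f-w\|\lesssim\ve^2\|\na w\|_\ve\lesssim\ve^\hf .
\]
Let $h_2$ solve $\p_th_2=D\Delta h_2$ with zero boundary values and $h_2(0)=f-w$. The $L^2$ energy identity gives the bounds for $h_2$. The difference $h_1=\dot n-h_2$ solves the Dirichlet problem
\[
\p_th_1-D\Delta h_1=-\dot u\cdot\na n-u\cdot\na\dot n,\qquad h_1(0)=w\in H^1_0 .
\]
The source does not depend on $\ve$, and it lies in $L^2_T(L^2)$ by Lemma \ref{local}. The $H^1$ estimate for the heat equation gives the bounds for $h_1$.
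\end{proof}

\section{The convergence in $L^\infty_T(H^2)$}\label{S5}

We now assume the hypotheses of Theorem \ref{thm2}. They imply \eqref{H1} and $\|\na\ue(0)\|\lesssim1$, so \eqref{L2est} and \eqref{uV} hold on $[0,T]$. In particular,
\begin{equation}\label{low}
\|e(t)\|\lesssim\ve,\qquad\|\na\Pe(t)\|\lesssim1 .
\end{equation}

We first bound the velocity. By \eqref{uV} and \eqref{J}, the right side of \eqref{V} has norm $\lesssim\|\na v\|^{1/2}\|Av\|^{1/2}+\Theta^{1/2}$. Testing with $Av$ gives $\frac d{dt}\|\na v\|^2+\nu\|Av\|^2\lesssim\Theta$, and the equation itself gives $\|\dot v\|\lesssim\|Av\|+\Theta^{1/2}$. By \eqref{H2} and \eqref{L2est},
\begin{equation}\label{vel}
\|\na v\|_{L^\infty_T(L^2)}+\|\dot v\|_{L^2_T(L^2)}\lesssim\ve^\hf .
\end{equation}

Next we consider the initial time. Since $\pe(0)=\psi(0)=0$, we have $\phi(0)=0$. Equation \eqref{E}, with the second form in \eqref{flux}, therefore gives $\|\dot e(0)\|\lesssim\|e(0)\|_{H^2}+\|v(0)\|_{H^1}$. Equation \eqref{R} becomes $-\ve^2\Delta\dpe(0)=\dive J(0)$, so that $\ve^2\|\na\dpe(0)\|\le\|J(0)\|$. By \eqref{J} and \eqref{H2},
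\begin{equation}\label{init}
\|e(0)\|_{H^2}+\|\dot e(0)\|\lesssim\ve^\hf,\qquad\ve\|\na\dpe(0)\|\lesssim1 .
\end{equation}

The function $Z(t)=\|e(t)\|_{H^2}+\|\dot e(t)\|$ is continuous by Lemma \ref{local}. So for small $\ve$ the time
\[
T^\star=\sup\bigl\{t\le T:\ Z\le\ve^{\frac13}\hbox{ on }[0,t]\bigr\}
\]
is positive. On $[0,T^\star]$, interpolation with \eqref{low} gives
\begin{equation}\label{boot}
\|n_i\|_{H^2}\lesssim1,\qquad\|\na e\|+\|e\|_{L^\infty}\lesssim\ve^\hf .
\end{equation}
No constant below depends on $T^\star$.

\subsection{Estimate of $\|e\|_{H^2}$ at a fixed time}

\begin{prop}\label{ell}
On $[0,T^\star]$ we have $\|\Pe\|_{H^2}\lesssim1$ and $\|e\|_{H^2}\lesssim\|\dot e\|+\ve^\hf$.
\end{prop}

\begin{proof}
By \eqref{n}, equation \eqref{E} can be written as
\begin{equation}\label{E2}
-D_i\Delta e_i=z_iD_i\bigl(\dive(n_i\na\Pe)-\kappa\Delta n\bigr)-R_i,\qquad R_i=\dot e_i+u\cdot\na e_i+v\cdot\na n_i .
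\end{equation}
By \eqref{vel} and \eqref{boot}, $\|R_i\|\lesssim\|\dot e\|+\ve^{1/2}$. We divide \eqref{E2} by $D_i$ and subtract:
\begin{equation}\label{helm}
-\Delta\rho+\ve^{-2}\omega\rho=\na\omega\cdot\na\Pe+S,
\end{equation}
where
\[
\omega=z_1n_1-z_2n_2\ge(z_1-z_2)a,\qquad S=-(z_1-z_2)\kappa\Delta n-\frac{R_1}{D_1}+\frac{R_2}{D_2}.
\]
Note that $\|\omega\|_{H^2}+\|S\|\lesssim1$.

\noindent{\bf Step 1.} The potential. Testing \eqref{helm} with $\rho$, and using \eqref{sob} and \eqref{low}, we get
\[
\|\Delta\pe\|=\ve^{-2}\|\rho\|\lesssim\|\na\omega\|_{L^6}\|\na\Pe\|_{L^3}+\|S\|\lesssim\|\Pe\|_{H^2}^\hf+1 .
\]
As $\|\Pe\|_{H^2}\lesssim1+\|\Delta\pe\|$, the first assertion follows.

\noindent{\bf Step 2.} The charge. By Lemma \ref{split}, $D\Delta n=(h_1+u\cdot\na n)+h_2$, and $u\cdot\na n$ is bounded in $H^1_0$. Put $S_1=-(z_1-z_2)\kappa D^{-1}(h_1+u\cdot\na n)$ and $S_2=S-S_1$. Then
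\[
S_1\in H^1_0,\qquad\ve\|\na S_1\|+\|S_2\|\lesssim\|\dot e\|+\ve^\hf .
\]
We test \eqref{helm} with $-\Delta\rho$. Since $\rho$ and $S_1$ vanish on $\p\Omega$, and $\ve^{-2}\rho=-\Delta\Pe$,
\[
\|\Delta\rho\|^2+\frac1{\ve^2}\io\omega|\na\rho|^2
=\io(\Delta\Pe\,\na\omega+\na S_1)\cdot\na\rho-\io(\na\omega\cdot\na\Pe+S_2)\Delta\rho .
\]
The left side is at least $\theta\|\na\rho\|_\ve^2$. The terms with $S_1$ and $S_2$ are $\lesssim(\ve\|\na S_1\|+\|S_2\|)\|\na\rho\|_\ve$. By Step 1, \eqref{gain} and Lemma \ref{trace}, the other two terms are bounded by
\[
\|\Delta\Pe\|\|\na\omega\|_{L^6}\|\na\rho\|_{L^3}+\Bigl|\io\na\omega\cdot\na\Pe\,\Delta\rho\Bigr|\lesssim\ve^\hf\|\na\rho\|_\ve .
\]
Consequently
\[
\|e_1-e_2\|_{H^2}=\|\rho\|_{H^2}\lesssim\|\na\rho\|_\ve\lesssim\|\dot e\|+\ve^\hf .
\]

\noindent{\bf Step 3.} The concentrations. We divide \eqref{E2} by $m_i$ and add. The terms $\kappa\Delta n$ cancel, and
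\[
-\Delta\Bigl(\frac{e_1}{z_1}+\frac{e_2}{|z_2|}\Bigr)=\dive(\rho\na\Pe)-\frac{R_1}{m_1}-\frac{R_2}{m_2}.
\]
Since $\|\dive(\rho\na\Pe)\|\lesssim\|\rho\|_{H^2}\|\Pe\|_{H^2}$, the right side has norm $\lesssim\|\dot e\|+\ve^{1/2}$. We have now bounded two independent linear combinations of $e_1$ and $e_2$ in $H^2$, which proves the proposition.
\end{proof}

\subsection{Estimate of $\|\p_te\|_{L^\infty_{T^\star}(L^2)}$}

\begin{prop}\label{time}
If $\ve$ is small enough, then $\|\dot e\|\lesssim\ve^\hf$ on $[0,T^\star]$.
\end{prop}

\begin{proof}
Set
\[
X=\hf\sum_i\frac{\|\dot e_i\|^2}{m_i},\qquad Y=\|\na\dot e\|^2+\ve^{-2}\|\dot\rho\|^2,
\]
so that $\|\dot\rho\|_\ve\lesssim Y^{1/2}$.

\noindent{\bf Step 1.} The potential. By \eqref{ni}, $\dot\rho=\dive(\sigma\na\Pe+D_1\na n_1-D_2\na n_2-\rho\ue)$. Differentiating in time, we obtain
\begin{gather*}
-\ve^2\p_t\Delta\dpe=\dive(\sigma\na\dpe+K),\\
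K=\dot\sigma\na\Pe+D_1\na\dot n_1-D_2\na\dot n_2-\dot\rho\,\ue-\rho\,\dot u^\ve .
\end{gather*}
The fields $\na\Pe$ and $\ue$ are bounded in $H^1$, by Proposition \ref{ell} and \eqref{uV}. Hence $\|K\|\lesssim\|\na\dot e\|+\|\na\dot n\|+\|\dot u\|+\|\dot v\|$. Testing with $\dpe$ gives
\[
\ve^2\frac d{dt}\|\na\dpe\|^2+\theta\|\na\dpe\|^2\lesssim\|K\|^2 .
\]
By \eqref{vel}, \eqref{init} and Lemma \ref{local},
\begin{equation}\label{pot}
\int_0^t\|\na\dpe\|^2\,dt'\lesssim1+\int_0^tY\,dt' .
\end{equation}

\noindent{\bf Step 2.} The concentrations. In \eqref{E} we replace $\dive(n\na\Phi)$ by $\kappa\Delta n$ and $n_i$ by $n+e_i$, and then differentiate in time. As $\Delta\dpe=-\ve^{-2}\dot\rho$, we get, in $L^2_T(H^{-1})$,
\[
\ddot e_i+\ue\cdot\na\dot e_i-D_i\Delta\dot e_i=z_iD_i\bigl(-\ve^{-2}n\dot\rho+G-\kappa\Delta\dot n\bigr)+\dive F_i,
\]
where
\begin{gather*}
G=\na n\cdot\na\dpe+\na\dot n\cdot\na\Pe+\dot n\,\Delta\Pe,\\
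F_i=z_iD_i(e_i\na\dpe+\dot e_i\na\Pe)-e_i\dot u-n_i\dot v-\dot nv .
\end{gather*}
We test with $\dot e_i/m_i$ and add. The bracket does not depend on $i$, so it is paired with $\dot e_1-\dot e_2=\dot\rho$:
\begin{equation}\label{X}
\dot X+\theta Y\le\io G\dot\rho+\kappa\io\na\dot n\cdot\na\dot\rho-\sum_i\frac1{m_i}\io F_i\cdot\na\dot e_i .
\end{equation}
Each term of $G$ is the product of a factor in $L^6$ and a factor in $L^2$. By Proposition \ref{ell} and \eqref{gain},
\[
\Bigl|\io G\dot\rho\Bigr|\le\|G\|_{L^{3/2}}\|\dot\rho\|_{L^3}\lesssim\ve^\hf\bigl(\|\na\dpe\|+\|\na\dot n\|\bigr)Y^\hf .
\]
With the splitting of Lemma \ref{split},
\[
\Bigl|\io\na\dot n\cdot\na\dot\rho\Bigr|=\Bigl|-\io\Delta h_1\,\dot\rho+\io\na h_2\cdot\na\dot\rho\Bigr|\lesssim\bigl(\ve\|\Delta h_1\|+\|\na h_2\|\bigr)Y^\hf .
\]
Finally, $\|\dot e_i\na\Pe\|\lesssim\|\dot e\|_{L^3}\lesssim X^{1/4}Y^{1/4}$. Together with \eqref{vel} and \eqref{boot}, this gives
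\[
\|F_i\|\lesssim\ve^\hf\bigl(\|\na\dpe\|+\|\dot u\|+\|\na\dot n\|\bigr)+\|\dot v\|+X^{\frac14}Y^{\frac14}.
\]
We insert these bounds in \eqref{X} and apply Young's inequality:
\begin{gather*}
\dot X+\theta Y\lesssim X+\ve\|\na\dpe\|^2+k,\\
k=\ve\|\dot u\|^2+\ve\|\na\dot n\|^2+\|\dot v\|^2+\ve^2\|\Delta h_1\|^2+\|\na h_2\|^2 .
\end{gather*}

\noindent{\bf Step 3.} Conclusion. By \eqref{vel}, \eqref{init} and Lemma \ref{split}, $X(0)+\int_0^Tk\lesssim\ve$. Integrating in time and using \eqref{pot}, we arrive at
\[
X(t)+\theta\int_0^tY\,dt'\le M\ve+M\int_0^tX\,dt'+M\ve\int_0^tY\,dt' .
\]
If $M\ve\le\theta$, the last term is absorbed, and Gronwall's inequality gives $X\lesssim\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{ell} and \ref{time}, $Z\le M\ve^{1/2}$ on $[0,T^\star]$ for small $\ve$. Decrease $\ve_0$ so that $M\ve_0^{1/6}\le\hf$. Then $Z\le\hf\ve^{1/3}$ on $[0,T^\star]$, and the continuity of $Z$ forces $T^\star=T$. Thus $\|e\|_{L^\infty_T(H^2)}\le M\ve^{1/2}$. Since $c_i^\ve-c_i=e_i/|z_i|$ and $\rho^\ve=e_1-e_2$, the theorem is proved.
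\end{proof}

\appendix
\section{The proof of Lemma \ref{local}}\label{app}

Here $\ve$ is fixed, and constants may depend on it and on the data. Let $\mathcal A$ be the positive self-adjoint operator $\operatorname{diag}(-D_1\Delta,-D_2\Delta,\nu A)$ on $L^2\times L^2\times L^2_\sigma$, with Dirichlet conditions. Let $\mathcal H_k=D(\mathcal A^{k/2})$, with norm $|\cdot|_k$, and let $\mathcal H_{-1}$ be the dual of $\mathcal H_1$. We substitute $\Pe=\Phi_W+\ve^{-2}(-\Delta)^{-1}\rho$, and denote by $y$ the difference between $(n_1,n_2,\ue)$ and its initial value. The system becomes
\[
\dot y+\mathcal Ay=f+Ly+Q(y,y),\qquad y(0)=0,
\]
where $f\in\mathcal H_0$ is constant in time, $L$ is linear and $Q$ is bilinear. By \eqref{sob} and elliptic regularity,
\begin{equation}\label{Q}
|Ly|_0\le C|y|_1,\qquad|Q(y,w)|_0\le C\min\bigl\{|y|_1|w|_1^\hf|w|_2^\hf,\ |y|_2|w|_1\bigr\}.
\end{equation}
The equations for $(n,u)$ have the same form, so one argument covers both systems.

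Let $\mathcal Y_t=C([0,t];\mathcal H_1)\cap L^2_t(\mathcal H_2)$. The solution of $\dot y+\mathcal Ay=g$ satisfies $\|y\|_{\mathcal Y_t}\le C(|y(0)|_1+\|g\|_{L^2_t(\mathcal H_0)})$. By \eqref{Q},
\[
\|Ly\|_{L^2_t(\mathcal H_0)}\le Ct^\hf\|y\|_{\mathcal Y_t},\qquad
\|Q(y,w)\|_{L^2_t(\mathcal H_0)}\le Ct^{\frac14}\|y\|_{\mathcal Y_t}\|w\|_{\mathcal Y_t}.
\]
From any starting value in $\mathcal H_1$, the contraction principle gives a unique strong solution, that is, a solution in $\mathcal Y_t$. Its lifespan is bounded below in terms of the $\mathcal H_1$ norm of the starting value. This proves existence, uniqueness and the continuation criterion.

For the regularity we work on a compact subinterval of $[0,T_\ve)$. Testing with $y$ gives
\[
\frac d{dt}|y|_0^2\le2|f|_0|y|_0+C(1+|y|_2^2)|y|_0^2,
\]
and so $|y(h)|_0\le Ch$. Let $y^h=y(\cdot+h)$ and $w=(y^h-y)/h$. Then $|w(0)|_0\le C$ and $\dot w+\mathcal Aw=Lw+Q(w,y)+Q(y^h,w)$. By \eqref{Q},
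\[
\frac d{dt}|w|_0^2+|w|_1^2\le C\bigl(1+|y|_2^2+|y^h|_2^2\bigr)|w|_0^2 .
\]
We apply Gronwall's inequality and let $h\to0$, to get $\dot y\in L^\infty(\mathcal H_0)\cap L^2(\mathcal H_1)$. The equation now gives $|y|_2\le C+C|y|_2^{1/2}$, so $y\in L^\infty(\mathcal H_2)$. Its time derivative shows that $\ddot y\in L^2(\mathcal H_{-1})$, and therefore $\dot y\in C(\mathcal H_0)$. Finally, $y\in C(\mathcal H_1)\cap L^\infty(\mathcal H_2)$ and \eqref{Q} imply $Q(y,y)\in C(\mathcal H_0)$. Hence $\mathcal Ay\in C(\mathcal H_0)$, that is, $y\in C(\mathcal H_2)$. \qed

\end{document}
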